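# The Boundary of the Prey Phase in a Lattice Prey-Predator Model: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-state model of Antal and Droz on the square lattice, with spreading rates $\lambda_a$ for prey and $\lambda_b$ for predators. For every $\lambda_a>0$, the boundary of the prey absorbing phase is proved to lie strictly between the critical point $\lambda_{CP}$ of the contact process and the critical point $\lambda_{SIR}$ of the epidemic with permanent removal. For large $\lambda_a$ its distance from $\lambda_{CP}$ is exactly of order $1/\lambda_a$, as was conjectured from simulations. In this regime the species coexist in a stationary state for all $\lambda_b$ above $\lambda_{CP}+\lambda_{CP}^2/\lambda_a+O(\lambda_a^{-2})$. As $\lambda_a\to0$ the boundary converges to $\lambda_{SIR}$. The main tools are a weighted duality inequality and a differential inequality for blocked attacks. Neither requires the model to be monotone.

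## I. Introduction

In the theory of Lotka and Volterra, prey and predators are well mixed. On a lattice a predator feeds only on its neighbors and leaves empty territory behind, so that its survival depends on local correlations [1].

Antal and Droz [2] introduced a two-parameter model of this situation and obtained its phase diagram by mean-field approximations and simulations. They found a pure prey phase bounded by a line $\lambda_b^*(\lambda_a)$, which ends on the axis $\lambda_a=0$ at $\lambda_b^T\approx5.0(3)$. From an effective-rate argument they conjectured that, for large $\lambda_a$,
$$\lambda_b^*(\lambda_a)\simeq\lambda_{CP}+c_0/\lambda_a ,\tag{1}$$
and a fit gave $c_0=1.28(3)$. Later simulations on the axis itself [3] gave a threshold of $4.67$ with the exponents of dynamical percolation. This agrees with the value $\lambda_{SIR}\approx4.666$ for the epidemic with removal [4].

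Rigorous work has concentrated on the related SIRS epidemic, in which empty sites are refilled spontaneously. Durrett and Neuhauser [5] proved coexistence in two dimensions above $\lambda_{SIR}$. Van den Berg, Grimmett and Schinazi [6] proved extinction below $\lambda_{SIR}$ when refilling is slow. Further survival criteria are given in [7,8], and [7] also treats a one-dimensional model with refilling by contact. Very recently, Mountford et al. [9] showed that in one dimension the SIRS epidemic survives at any infection rate above $\lambda_{CP}$ if refilling is fast enough.

However, such block constructions do not give the order of the shift in Eq. (1), and we know of no proof of this order even for SIRS. The prey-predator model has an additional difficulty, since an empty region can be refilled only from its boundary.

The purpose of this paper is to prove the $1/\lambda_a$ law from both sides, with an explicit upper bound on its coefficient, and to locate the other end of the line. The model and the results are described in Sec. II. Coexistence is proved in Sec. III and the matching extinction bound in Sec. IV. Section V compares the model with the epidemic with removal. In Sec. VI we discuss the simulations, the SIRS epidemic and the questions left open. Section VII contains our conclusions.

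## II. The model

Each cell $x\in\mathbb Z^2$ is empty ($\eta(x)=0$), contains prey only ($\eta(x)=1$), or contains prey and predators ($\eta(x)=2$). Put $\alpha=\lambda_a/4$ and $\beta=\lambda_b/4$. Let $I$ be the set of predator cells and $n(x)$ the number of neighbors of $x$ in $I$. The transitions at $x$ are

- i) birth, $0\to1$, at rate $\alpha$ times the number of nonempty neighbors;
- ii) successful attack, $1\to2$, at rate $\beta n(x)$;
- iii) death, $2\to0$, at rate 1.

Two limiting cases serve as references.

For $\lambda_a=\infty$ the predators form a contact process (CP) $\xi_t$, with critical value $\lambda_{CP}\in(1,\infty)$, numerically $1.6488$. The CP is self-dual: $P(\xi^A_t\cap B\ne\emptyset)=P(\xi^B_t\cap A\neq\emptyset)$. Started from one cell, it survives with probability $\theta_{CP}(\lambda)>0$ if $\lambda>\lambda_{CP}$. If $\lambda<\lambda_{CP}$, its probability of surviving to time $t$ decays exponentially [10,11].

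For $\lambda_a=0$ one obtains the epidemic with removal (SIR). Give each cell an exponential lifetime of mean 1, during which it attacks each neighbor at rate $\lambda/4$. The neighbors it attacks form its *out-set*, whose law we denote by $\mu_\lambda$. Independent out-sets define a directed graph. There is a critical value $\lambda_{SIR}\in(1,\infty)$ above which infinitely many cells can be reached from the origin with positive probability [12]. Below it, the probability of reaching distance $R$ decays exponentially in $R$ [6].

We distinguish three properties of the full model.

- *Extinction*: $\sup_{\eta_0}P(\eta_t(0)=2)$ decays exponentially in $t$.
- *Invasion*: starting from one predator cell in a lattice full of prey, predators exist at all times with positive probability.
- *Coexistence*: there is a translation-invariant stationary distribution with predator density $b>0$.

Extinction excludes coexistence. It also excludes invasion, because predators spread at most linearly in time. The model is not known to be monotone in $\lambda_b$, so we define
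$$\lambda_-(\lambda_a)=\sup\{\lambda:\text{extinction for all }\lambda_b<\lambda\},\qquad \lambda_+(\lambda_a)=\inf\{\lambda:\text{invasion for all }\lambda_b>\lambda\}.$$
The boundary of the prey phase lies between these values. Below, $c$ and $C$ are positive absolute constants that may change from line to line. We prove the following results.

**(A)** *For every $\lambda_a>0$,*
$$\lambda_{CP}+\frac{c\,\lambda_a}{(1+\lambda_a)^2}\;\le\;\lambda_-\;\le\;\lambda_+\;\le\;\lambda_{SIR}-\frac{c\,\lambda_a}{1+\lambda_a}.\tag{2}$$

**(B)** *For all sufficiently large $\lambda_a$, invasion and coexistence both hold whenever*
$$\lambda_b>\lambda_{CP}+\frac{\lambda_{CP}^2}{\lambda_a}+\frac{C}{\lambda_a^2}.\tag{3}$$
*Together with (A), this gives $c\le\lambda_a(\lambda_\pm-\lambda_{CP})\le\lambda_{CP}^2+o(1)$ as $\lambda_a\to\infty$.*

**(C)** *As $\lambda_a\to0$, both $\lambda_-$ and $\lambda_+$ converge to $\lambda_{SIR}$.*

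The finite-time inequalities of Secs. III and IV are derived on an $L\times L$ torus with constants independent of $L$. They pass to $\mathbb Z^2$ by letting $L\to\infty$ at fixed time.

## III. Duality analysis

Put $q=\lambda_b/\lambda_a$. We first show that there is $q_0>0$ with the following property. If $\lambda_b\ge1$ and $q\le q_0$, there is $\delta\le e^{q+Cq^2}$ such that, for every initial state without empty cells and every finite set $\zeta$,
$$P(I_t\cap\zeta\ne\emptyset)\ \ge\ P(\xi_t\cap\zeta\neq\emptyset).\tag{4}$$
Here $\xi_t$ is the CP started from $I_0$, with rate $\beta$ per neighbor and death rate $\delta$.

We use a duality function of product form, in the spirit of [13], with a penalty for each empty cell of $\zeta$. A constant penalty is not suitable, because a cell deep inside an empty region cannot be refilled at once. We therefore let the penalty decay with the distance from the predators.

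A *route* is a nearest-neighbor walk $(x_0,\dots,x_k)$ with $k\ge1$, $x_0\in I$ and $x_1,\dots,x_{k-1}\notin I$. Repetitions are allowed. Its weight is $\prod_{i=1}^{k-1}r(\eta(x_i))$, where $r(0)=\rho$ and $r(1)=\rho/2$. The routes of length 1 ending at $x$ have total weight $n(x)$. Let $W_x$ be the total weight of the longer ones. Define
$$u_x=\kappa\,\mathbf 1\{\eta(x)=0\}\big(\mathbf 1\{n(x)\ge1\}+W_x\big),\qquad F(\zeta,\eta)=\mathbf 1\{\zeta\cap I=\emptyset\}\exp\sum_{x\in\zeta}u_x .\tag{5}$$
The constants $\rho<1/4$ and $\kappa$ are chosen below.

*Size of the changes.* Let $g=4\rho/(1-4\rho)$. The routes of length $k$ starting or ending at a given cell weigh at most $4^k\rho^{k-1}$ in total. Hence $W_x\le4g$, the routes starting at a given cell weigh at most $4(1+g)$, and the routes with a given interior cell weigh at most $4g(1+g)$. Set
$$m_0=\kappa(1+8g+4g^2),\qquad m=4\kappa(1+g)^2,\qquad\delta=e^{m_0}.$$
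A birth can only lower the $u_x$, and it lowers their sum by at most $m_0\le m$. The increases caused by a death add up to at most $m_0$, including the penalty of the newly emptied cell. Those caused by an attack add up to at most $m$.

*Rates of change.* Fix an empty cell $x$, and write $n=n(x)$ and $W=W_x$.

1. Births lower $u_x$ at mean rate at least $\alpha\kappa(n+W/2)$. The indicator term disappears at rate at least $\alpha n$. On each longer route, the first empty cell has a nonempty predecessor and is refilled at rate at least $\alpha$. This removes at least half of the contribution of that route.

2. Attacks raise $u_x$ at mean rate at most $2\beta\kappa W/\rho$. When $y$ converts $z$, the increase is at most $\kappa$ times the weight of the new routes from $z$ to $x$, including those of length 1. Prefixing $y$ turns each of these into an old route of length at least 2, with weight multiplied by $\rho/2$. Each old route arises at most once in this way.

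3. Deaths raise $u_x$ at mean rate at most $g\kappa(n+W)$. When $z$ dies, each new route passes through $z$. Cut it at its last visit to $z$. The final piece is an old route from $z$ to $x$. The possible initial pieces, including the factor for $z$, weigh at most $g$ in total.

*The generator inequality.* Let $\mathcal L$ be the generator of the model, acting on $\eta$. Let $\mathcal L^*$ be that of the CP with rates $(\beta,\delta)$, acting on $\zeta$. We claim that
$$\mathcal LF\le\mathcal L^*F.\tag{6}$$

If $|\zeta\cap I|\ge2$, both sides vanish.

If $\zeta\cap I=\{x\}$, only a death at $x$ contributes on either side, and
$$\mathcal LF\le e^{m_0}F(\zeta\setminus\{x\},\eta)=\mathcal L^*F.$$

Now let $\zeta\cap I=\emptyset$. Adding a cell of $I$ to $\zeta$ makes $F$ vanish, and adding any other cell cannot lower $F$. Thus
$$\mathcal L^*F/F\ \ge\ -\sum_{x\in\zeta}\big(\beta n(x)+\delta u_x\big).$$
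In $\mathcal LF/F$, attacks on a prey cell $x\in\zeta$ contribute exactly $-\beta n(x)$. For the other transitions we use $e^{\Delta}-1\le e^m\Delta$ on $[0,m]$ and $e^\Delta-1\le e^{-m}\Delta$ on $[-m,0]$. It then suffices that, for each empty $x\in\zeta$,
$$e^{-m}\alpha\kappa\Big(n+\frac W2\Big)\ \ge\ e^m\kappa\Big[\frac{2\beta W}{\rho}+g(n+W)\Big]+\beta n+\delta\kappa(n+W).$$
Comparing the coefficients of $n$ and $W$ gives the two conditions
$$\kappa\,(\alpha e^{-m}-ge^m-\delta)\ge\beta,\qquad \frac{\alpha e^{-m}}2-\frac{2\beta e^m}{\rho}\ge ge^m+\delta.\tag{7}$$

Take $\rho=8q$ and $\kappa=q(1+Kq)$. For $q\le\min(1/K,1/64)$ we have $g\le64q$ and $m\le32q$. Also $1/\alpha\le4q$, since $\lambda_b\ge1$. The left side of the first condition is therefore at least $\beta(1+Kq)(1-C_0q)$, with $C_0$ independent of $K$. This condition holds if we take $K=2C_0$. In the second condition the right side is bounded, while for small $q$ the left side is at least $\alpha/8\ge1/(32q)$. This proves (6) for small $q$, with $\log\delta=q+O(q^2)$.

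Run the CP $\zeta_t$ from $\zeta$, independently of $\eta_t$. By (6), $EF(\zeta_{t-s},\eta_s)$ is nonincreasing in $s$. Since $\eta_0$ has no empty cells,
$$P(I_t\cap\zeta=\emptyset)\le EF(\zeta,\eta_t)\le EF(\zeta_t,\eta_0)=P(\zeta_t\cap I_0=\emptyset).$$
Self-duality now gives (4).

*Proof of (B).* Suppose $q\le q_0$ and $\lambda_b/\delta>\lambda_{CP}$. Taking $I_0=\{0\}$ and $\zeta\uparrow\mathbb Z^2$ in (4) proves invasion. Taking $I_0=\mathbb Z^2$ and $\zeta=\{0\}$ shows that the predator density never falls below $\theta_{CP}(\lambda_b/\delta)$. Any limit point of the time-averaged laws is stationary and translation invariant, with
$$b\ge\theta_{CP}(\lambda_b/\delta)>0.\tag{8}$$
The function $\lambda_be^{-q-Cq^2}$ increases with $\lambda_b$ for small $q$. Expanding it in $1/\lambda_a$ proves (B) for $\lambda_b\le q_0\lambda_a$.

For $\lambda_b>q_0\lambda_a$ both rates are large, and a standard comparison applies. Consider a cell and its two horizontal neighbors during a time step of length $h$. Suppose that none of their death clocks rings. Suppose also that the central cell attempts a birth onto each neighbor in the first half of the step, and an attack on each in the second half. Then a predator at the center at the start yields predators at both neighbors at the end.

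These events have finite range of dependence. Their probability is close to 1 if $h$ is small and then $\alpha h$ and $\beta h$ are large, so they dominate supercritical oriented percolation [14]. This gives invasion and a positive lower bound on the density, and completes the proof of (B).

## IV. Graphical analysis

We now prove the lower bound in (2). We follow the interpolation strategy of Aizenman and Grimmett [15]. In continuous time a pivotal path might move too quickly to leave room for a local modification. We exclude this by rescaling time. The Mecke equation and the Margulis-Russo formula for Poisson processes [16] are used throughout.

Construct the process on $[0,T]$ from Poisson *marks*: deaths at rate 1 on each cell, and attacks $y\to x$ and births $y\to x$ at rates $\beta$ and $\alpha$ on each directed edge. A mark takes effect if the states of its cells allow the corresponding transition. The predators are contained in the CP built from the same deaths and attacks, so we may assume $1\le\lambda_b\le2\lambda_{CP}$.

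We add two independent Poisson processes.

- *Crosses* are marks that occur on each cell at rate $\varepsilon\le1$.
- *Traps* are triples $\tau=(y,x,J)$. Here $x$, the *target*, is a neighbor of $y$, and $J=(s,s')\subset[0,T]$ has length at most 1. Their intensity is $\sigma\,ds\,ds'$, with $\sigma\le1$.

A trap is *armed* if the following conditions hold within $J$:

- the only attacks with an endpoint in $\{x,y\}$ are two attacks $y\to x$;
- there is exactly one death at $x$, and it lies between these attacks;
- a birth $y\to x$ precedes the first attack, and no birth into $x$ occurs between the death and the second attack.

The second attack is then *blocked*. An *open path* runs forward from any cell at time 0 to the origin at time $T$. It avoids deaths and crosses, and jumps only along unblocked attacks. Let $A$ be the event that an open path exists, and $P(\sigma,\varepsilon)$ its probability.

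A blocked attack never succeeds in the model. Indeed, suppose that $y$ has predators when it occurs. No attack enters $y$ during $J$, so $y$ has had predators since $J$ began. The birth then ensures that $x$ is nonempty, the first attack ensures that it has predators, and the death empties it. It is still empty at the second attack. Tracing a predator back through successful attacks, we obtain, for every initial state,
$$P(\eta_T(0)=2)\le P(1,0).\tag{9}$$

We also note that *no open path visits the target of an armed trap during $J$*. Before the death it could not leave, and after the death it could not enter.

Write $\omega$ for the collection of marks and traps. A space-time point is *pivotal* if $A$ occurs and every open path contains it. Let $\ell$ be the expected total length of the pivotal set, and let $\pi(\tau)=P(\omega\in A,\ \omega+\tau\notin A)$. Then
$$-\partial_\varepsilon P=\ell,\qquad-\partial_\sigma P=\Phi:=\int\pi(\tau)\,d\tau .$$
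With $w=\lambda_a/(1+\lambda_a)^2$, we shall prove that
$$\ell\le\frac Cw\,\Phi+P.\tag{10}$$

*Step 1: deleting nearby traps.* Let $D=D(y,t)$ be the set of traps having a cell within distance 2 of $y$ and an interval contained in $[t-1,t+2]$. Let $G(y,t)$ be the probability that $A$ fails, but occurs once the traps in $D$ are deleted. Raise the intensity on $D$ from 0 to $\sigma$. Each intermediate law has density at most $e^{|D|}\le C$ with respect to the final law. Hence
$$G(y,t)\le C\int_{D(y,t)}\pi(\tau)\,d\tau,\qquad \sum_y\int G(y,t)\,dt\le C\Phi.\tag{11}$$

*Step 2: lasting pivotal points.* Fix $h=1/(4\lambda_{CP}+4)$. Let $\Lambda(y,t)$ be the event that all of $\{y\}\times[t,t+h]$ is pivotal. We claim that
$$P(\Lambda(y,t))\le\frac Cw\int_{D(y,t)}\pi(\tau)\,d\tau.\tag{12}$$

Let $x$ be the right neighbor of $y$, and put $Z=\{x,y\}\times[t,t+h]$. Let $M$ consist of the deaths, crosses and attacks touching $Z$, together with the births into $x$ during $[t,t+h]$. These marks do not affect the arming of traps outside $D$. Obtain $\omega^*$ by deleting $M$ and the traps in $D$. Let $B$ be the event that $\omega^*$ has an open path containing $\{y\}\times[t,t+h]$, but no open path avoiding $Z$.

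On $\Lambda$ the first requirement of $B$ holds. Thus on $\Lambda\setminus B$ there is an open path in $\omega^*$ avoiding $Z$. Add to $\omega$ one death at $y$, at a uniform time in $[t,t+h]$. This disarms no trap, because an open path visited $y$ at that time. So $A$ now fails, but is restored by deleting the traps in $D$. The added death is the only one on its segment, and therefore
$$P(\Lambda\setminus B)\le G(y,t)/h.$$

The event $B$ is independent of $M$ and of the traps in $D$. Divide $[t,t+h]$ into six equal intervals $K_1,\dots,K_6$, and require:

- no traps in $D$, and at least one birth $y\to x$ in $K_2$;
- one attack $y\to x$ in $K_3$;
- in $K_4$, a death at $x$ followed by an attack $y\to x$, with no birth into $x$ between them;
- in $K_6$, a death at $y$ followed by an attack $x\to y$;
- no other deaths, crosses or attacks touching $Z$.

The birth in $K_2$ has probability at least $c\lambda_a/(1+\lambda_a)$. The gap in the births during $K_4$ costs a factor of at least $c/(1+\lambda_a)$. The whole pattern thus has probability at least $cw$.

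If $B$ and the pattern occur, an open path crosses $Z$ by the detour $y\to x\to y$. Any added trap $(y,x,J)$ with endpoints in $K_1$ and $K_5$ is armed. It makes $Z$ impassable and so destroys $A$. These traps have measure $(h/6)^2$, which gives $cwP(B)\le\int_D\pi$. Together with (11), this proves (12).

*Step 3: rescaling time.* Let $N_+$ count the marks $p$ such that $\omega\in A$ and $\omega-p\notin A$. Let $N_-$ count those such that $\omega\notin A$ and $\omega-p\in A$. Traps are not counted as marks.

Multiply all mark rates by $1+v$ and multiply $\sigma$ by $(1+v)^2$. After a dilation of time, this is the original system on $[0,(1+v)T]$, with extra traps of length between 1 and $1+v$. Discarding these traps and restricting to the last $T$ units of time can only increase the probability of $A$. The derivative at $v=0$ is therefore nonpositive:
$$EN_+\le EN_-+2\sigma\Phi.\tag{13}$$

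Consider a mark $p$ counted by $N_-$. It may be a death or cross at a pivotal point of $\omega-p$. The expected number of such marks is at most $(1+\varepsilon)\ell$.

Otherwise, some open path of $\omega-p$ is obstructed in $\omega$ only by traps that are armed in $\omega$ but not in $\omega-p$. All these traps have the same target, and their intervals contain the time of $p$. Choose one of them, $\tau$, with target $x$ and starting time $s$. Deleting the traps in $D(x,s)$ restores $A$. A given $\tau$ is chosen for at most four marks: its two attacks, its death, and its required birth if that birth is unique.

By the Mecke equation and (11), the expected number of such traps is at most $\int[G(x,s)+\pi(\tau)]\,d\tau\le C\Phi$. Inserting these bounds in (13) gives
$$EN_+\le2\ell+C\Phi.\tag{14}$$

*Step 4: counting pivotal intervals.* The pivotal set is a finite union of maximal time intervals on single cells. Apart from the one ending at $T$, each ends at an attack $p$ used by an open path. If $\omega-p\notin A$, then $p$ is counted by $N_+$.

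Suppose instead that $\omega-p\in A$. An attack used by an open path is not part of an armed trap, so its removal disarms nothing. Every open path of $\omega-p$ is then open in $\omega$, and the starting point of $p$ is pivotal in $\omega-p$. By the Mecke equation, the expected number of these attacks is at most $\lambda_b\ell$.

In each pivotal interval, $\Lambda(y,t)$ fails only on a set of times of length at most $h$. Using (12) and (14), we get
$$\ell\le\frac Cw\Phi+h\big(P+\lambda_b\ell+2\ell+C\Phi\big).$$
Since $h(\lambda_b+2)\le1/2$, Eq. (10) follows.

Finally, put $\varepsilon_0=w/C\le1$, with $C$ from (10). Along the segment $(\sigma,\varepsilon)=(s,\varepsilon_0(1-s))$ we have $dP/ds=-\Phi+\varepsilon_0\ell\le P$. Hence
$$P(1,0)\le e\,P(0,\varepsilon_0).$$
By self-duality, $P(0,\varepsilon_0)$ is the probability that a CP with death rate $1+\varepsilon_0$, started from one cell, survives to time $T$. On $\mathbb Z^2$ it decays exponentially if $\lambda_b<\lambda_{CP}(1+\varepsilon_0)$. With (9), this proves the lower bound in (2).

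## V. Percolation analysis

Call a maximal time interval during which a cell has predators a *period* of that cell. We now construct the process by giving each successive period of each cell its own lifetime and its own attack clocks, measured from its start. The out-sets of the first periods form an SIR graph.

*The upper bound in (2).* Start from one predator cell in a lattice full of prey. An attacked cell either receives predators or has already had them. Thus every cell reachable from the origin in the first-period graph eventually has predators. Only finitely many cells are reached in finite time, so invasion holds for $\lambda_b>\lambda_{SIR}$. This comparison is classical [6,12]. We improve it for $1\le\lambda_b\le\lambda_{SIR}$ by using second periods.

Attach to each period its outgoing birth clocks as well. Say that a period *revisits* a neighbor $z$ if its lifetime exceeds 4, it attacks $z$ during both $(0,1)$ and $(3,4)$, and it attempts a birth onto $z$ during $(2,3)$. If such a period occurs and the first lifetime of $z$ is less than 1, then $z$ has a second period. Indeed, the first period of $z$ is over by time 2, the cell has been refilled by time 3, and it is attacked again afterwards.

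We explore cells one at a time, choosing for each a period that is certain to occur. At the origin we choose the first period, and condition on its out-set containing all four neighbors. Let $z$ be a new cell in the out-set of the chosen period of $y$. We choose the second period of $z$ if

- the chosen period of $y$ revisits $z$, and
- the first period of $z$ has lifetime less than 1 and an empty out-set.

Otherwise we choose its first period. We reveal only whether $z$ is revisited, which period is chosen, and the out-set of that period.

Let $p_a=1-e^{-\alpha}$. Before $z$ is examined, the chosen period of $y$ has the law of a period conditioned on its nonempty out-set and on the revisit indicators already revealed. If $j$ of these indicators equal 1, the conditioning event has probability at most $p_a^j$. Its intersection with a revisit of $z$ has probability at least $cp_a^{j+1}$. To see this, require a lifetime in $(4,5)$, the $j+1$ births, and a suitable attack pattern in which the other neighbors are not attacked during $(3,4)$. So $z$ is revisited with conditional probability at least $cp_a$.

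The clocks of $z$ are still unexamined. Its chosen out-set always contains its first out-set. With conditional probability at least $cp_a$, the first out-set is empty and the chosen one is full. Every nontrivial increasing family $\mathcal A$ of out-sets therefore has conditional probability at least
$$\mu_{\lambda_b}(\mathcal A)+cp_a\ \ge\ \mu_{\lambda_b+cp_a}(\mathcal A).$$
The inequality holds because raising $\lambda_b$ by $cp_a$ adds on average $cp_a$ attacks to a period.

By Strassen's theorem [17], we can select at each step a subset of the chosen out-set that has law $\mu_{\lambda_b+cp_a}$ and is independent of the past. Following only these subsets, we explore an SIR cluster with parameter $\lambda_b+cp_a$. Invasion thus holds if $\lambda_b+cp_a>\lambda_{SIR}$. Since $p_a\ge c\lambda_a/(1+\lambda_a)$, this completes the proof of (A).

*Proof of (C).* Fix $\lambda'<\lambda_{SIR}$. It remains to prove extinction for all $\lambda_b\le\lambda'$ when $\lambda_a$ is small. We adapt the rescaling approach of [6].

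Divide space into $R\times R$ blocks and time into slabs of length $S=10R^3$. Generate births by Poisson marks, as in Sec. IV. Renew all lifetimes and attack clocks at the start of each slab, counting a period in progress as the first period of that slab.

For a block $Q$, let $Q^+$ be its union with the eight surrounding blocks. Call $Q$ *bad* in a slab if at least one of the following occurs:

- a birth mark points into $Q^+$;
- some first lifetime in $Q^+$ exceeds $R$;
- the first-period graph contains a path from $Q$ to the rim of $Q^+$.

The probability $p$ of being bad satisfies
$$p\le9R^2S\lambda_a+9R^2e^{-R}+C'R^2e^{-c'R},$$
where $c'$ and $C'$ depend only on $\lambda'$. Choose $R$ large and then $\lambda_a$ small, so that $29p^{1/9}\le1/2$.

If $Q$ is good, each cell of $Q^+$ has at most one period in the slab. A line of descent of predators that visits $Q$ then follows the first-period graph and stays in $Q^+$ for the rest of the slab. It visits each cell at most once, so it lasts at most $9R^3<S$ within the slab.

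Consider the line of descent of a predator at the origin at time $kS$. In each slab it starts in a bad block. It moves through bad blocks until it first meets a good one, if any, and it ends the slab within two blocks of the last of these bad blocks. Erasing loops within each slab gives a sequence of $j\ge k$ distinct bad space-time blocks.

Read backwards, this sequence has at most $4+25=29$ choices at each step. Blocks in different slabs, or at least three blocks apart, are independent, so at least $j/9$ of its members are independent. For every initial state,
$$P(\eta_{kS}(0)=2)\le\sum_{j\ge k}29^jp^{j/9}\le2^{1-k}.$$
The Markov property extends this bound to intermediate times, which proves (C).

## VI. Discussion

Results (A) and (B) confirm the order of the correction in Eq. (1). The bound on its coefficient, $\lambda_{CP}^2\approx2.72$, is about twice the fitted value $1.28(3)$. Result (C) shows that the boundary is continuous at the axis $\lambda_a=0$. The threshold measured there in [3,4] is therefore exactly the end point $\lambda_b^T$ of the line.

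The method also applies to the SIRS epidemic on $\mathbb Z^d$, with total infection rate $\lambda$ and spontaneous refilling rate $\gamma$. Here one can simply take $u_x=\log\delta$ on every empty cell, with $\delta>1$. The first two cases of (6) become equalities. The third holds provided that
$$(\gamma-\delta)(1-1/\delta)\ge\lambda.\tag{15}$$
Indeed, an empty cell of $\zeta$ contributes $-\gamma(1-1/\delta)$ to $\mathcal LF/F$, and at least $-\lambda-\delta(1-1/\delta)$ to $\mathcal L^*F/F$.

Invasion and coexistence therefore hold in every dimension when (15) is satisfied for some $\delta\in(1,\lambda/\lambda_{CP})$. Near the critical point, a refilling rate of $(\lambda_{CP}^2+o(1))/(\lambda-\lambda_{CP})$ suffices. This gives an explicit threshold for the survival theorem of [9].

Several claims of [2] remain unproved. Most importantly, for small $\lambda_a$ we establish invasion, but not a stationary coexistence state. The argument of [5] relies on spontaneous refilling, and we cannot control the growth of empty regions when prey spread slowly. We also do not prove that $\lambda_-=\lambda_+$, or that $\lambda_a(\lambda_\pm-\lambda_{CP})$ converges. The critical exponents and the oscillations lie outside the scope of these methods.

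## VII. Conclusions

The boundary of the prey phase of the Antal-Droz model lies strictly between $\lambda_{CP}$ and $\lambda_{SIR}$ for every positive prey spreading rate. It tends to $\lambda_{SIR}$ when prey spread slowly. When they spread quickly, it approaches $\lambda_{CP}$ at a distance of exact order $1/\lambda_a$. In that regime, extinction or stationary coexistence is established for all $\lambda_b$ outside a window of width $O(1/\lambda_a)$.
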